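\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The frequency of large character sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11L40. Secondary: 11N25, 11N60}
\keywords{Character sums, smooth numbers, positive trigonometric sums, large deviations}

\begin{abstract}
Let $M(\chi)$ be the largest modulus of a partial sum of a Dirichlet character $\chi$ to a prime modulus $q$. Bober, Goldmakher, Granville and Koukoulopoulos proved doubly exponential upper and lower bounds for the tail of the distribution of $M(\chi)/\sqrt q$. We give a short proof of both bounds, in the same range, with the same constants and with slightly smaller error terms. The only substantial results that we quote are P\'olya's Fourier expansion and the Prime Number Theorem. In particular, the positivity of the Fej\'er kernel takes the place of the theory of exponential sums over smooth numbers.
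\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be an odd prime. To each Dirichlet character $\chi$ modulo $q$ we attach the quantities
\[
M(\chi)=\max_{1\le x\le q}\Big|\sum_{n\le x}\chi(n)\Big|
\qquad\text{and}\qquad
m(\chi)=\frac{\pi M(\chi)}{e^\gamma\sqrt q},
\]
where $\gamma$ is Euler's constant. Our subject is the size of
\[
\Phi_q(\tau)=\frac1{q-1}\,\#\{\chi \bmod q:\ m(\chi)>\tau\}.
\]

For non-principal $\chi$, the P\'olya--Vinogradov inequality gives $m(\chi)\ll\log q$, and Montgomery and Vaughan \cite{MV77} obtained $m(\chi)\ll\log\log q$ from the Generalized Riemann Hypothesis. They also showed \cite{MV79} that $\Phi_q(\tau)$ decays faster than any power of $\tau$. Bober and Goldmakher \cite{BG} came close to doubly exponential decay for fixed $\tau$, and Bober, Goldmakher, Granville and Koukoulopoulos \cite[Theorem 1.1]{BGGK} reached it, uniformly in a wide range. Their result involves the modified Bessel function $I_0$, through the constant
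\begin{equation}\label{A}
A=\log2-1-\int_0^2\log I_0(t)\,\frac{dt}{t^2}-\int_2^\infty(\log I_0(t)-t)\,\frac{dt}{t^2}.
\end{equation}
We prove it in the following form.

\begin{theorem}\label{main}
Put $\eta=e^{-\gamma}\log 2$. Uniformly for primes $q$, for $M\ge4$ and for $1\le\tau\le\log\log q-M$, we have
\[
\exp\left\{-\frac{e^{\tau+A-\eta}}{\tau}\big(1+O(\tau^{-1/2}+e^{-M})\big)\right\}
\le\Phi_q(\tau)\le
\exp\left\{-\frac{e^{\tau-2-\eta}}{\tau}\big(1+O(\tau^{-1})\big)\right\}.
\]
\end{theorem}

\noindent
In \cite{BGGK} the two error terms are $(\log\tau)^2/\sqrt\tau+e^{-M/2}$ and $(\log\tau)/\tau$.\footnote{Near $\tau=1$ we read $\log\tau$ in these terms as $\log2\tau$; in \cite{Lam} the theorem is quoted for $\tau\ge2$. Note also that $\Phi_q$ counts the principal character. If it is left out, our proof gives the same statement for all sufficiently large $q$.}

\subsection*{Earlier proofs}
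Following \cite{MV77}, the authors of \cite{BGGK} divide P\'olya's Fourier expansion into its smooth and non-smooth terms. Their proof then has three parts.
\begin{enumerate}
\item The smooth terms are bounded for every character \cite[Lemma 3.4, Corollary 3.5]{BGGK}. This is an analysis of major and minor arcs, based on theorems of Fouvry and Tenenbaum \cite{FT} and of Hildebrand \cite{Hil} about smooth numbers in exponential sums, progressions and short intervals.
\item High moments of the non-smooth terms are bounded \cite[Section 5]{BGGK}, using a random Euler product and estimates for the $k$-fold divisor function in progressions.
\item For the lower bound, $m(\chi)$ is compared with $|L(1,\chi)|$. This uses the first two parts, and a version for odd characters of the distribution theorem of Granville and Soundararajan \cite{GS}.
\end{enumerate}
Lamzouri \cite{Lam} streamlined the second part by means of the large sieve. His method applies to all moduli and to quadratic characters, but it covers a slightly shorter range of $\tau$ and it quotes the first part. Very recently, Dong, Wang, Zhang and Zhao \cite{DWZZ} showed that the constant in the lower bound is sharp when $\tau$ and $\log\log q-\tau$ tend to infinity. Their proof takes all three parts as input. We do not reprove their sharper upper bound, nor the structure theorems of \cite{BGGK}.

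\subsection*{The present proof}
We keep the division into smooth and non-smooth terms, and the parameters chosen in \cite{BGGK} for the upper bound, but we replace each of the three parts.

The main new step is in Section \ref{smooth}. There an identity turns the sum over smooth numbers into a positive combination of cosine sums over \emph{all} integers up to $y$, with convex coefficients, so that no rational approximation is needed. The identity was suggested by the von Mangoldt chains which Alexeev et al.\ \cite{chains} introduced to study primitive sets.

In Section \ref{tail} we take the largest prime factor out of each non-smooth integer and treat the cofactor trivially. This leaves only sums over primes, and one standard moment bound handles all of them, whatever their length.

In Section \ref{bias} we give the odd characters an exponential weight and compute a first moment. This is Cram\'er's change of measure, and it may also be seen as a case of Soundararajan's resonance method \cite{Sou}. No $L$-functions appear. The idea of gaining $\log 2$ by averaging near $q/2$ comes from \cite{Bob,BGGK}, and the Fej\'er kernel is used to that end, for quadratic characters, in \cite[Section 6.4]{DWZZ}. The calculation that produces $A$ is a variant of one in \cite[Section 4]{GS}.

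\subsection*{Notation}
We write $e(t)=e^{2\pi it}$ and $t_+=\max\{t,0\}$. The letter $p$ denotes a prime, $\nu_p(n)$ is the exponent of $p$ in $n$, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$. We put $\zeta_y(s)=\prod_{p\le y}(1-p^{-s})^{-1}$. The averages over all characters and over the odd characters modulo $q$ are denoted by $\E$ and $\E^-$, and $\|F\|_{2k}=(\E|F|^{2k})^{1/2k}$. Implied constants are absolute, and ``large'' means larger than a suitable absolute constant. We use the Prime Number Theorem through the following standard estimates, in which $x\ge2$ and $c$ is a constant:
\begin{align*}
\sum_{p\le x}\frac1p&=\log\log x+c+O\Big(\frac1{\log^2x}\Big),&
\zeta_x(1)&=e^\gamma\log x+O\Big(\frac1{\log x}\Big),\\
\sum_{p>x}\frac1{p^2}&=\frac{1+O(1/\log x)}{x\log x},&
\sum_{p\le x}\frac1{\sqrt p}&=\frac{(2+O(1/\log x))\sqrt x}{\log x}.
\end{align*}

\section{An inequality for smooth numbers}\label{smooth}

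The series $\sum_{n\ge1}\cos(n\theta)/n$ is the Fourier series of $-\log|2\sin(\theta/2)|$, a function which is at least $-\log 2$. We show that this lower bound almost survives the restriction to smooth numbers. With the error term $O(\log\log y/\log y)$, this is contained in the proof of \cite[Corollary 3.5]{BGGK}; see \cite{BT} for related results on the sine series.

\begin{prop}\label{cosine}
For $y\ge2$ and $\theta\in\R$, we have
\[
\sum_{P^+(n)\le y}\frac{\cos n\theta}{n}\ge-\log2-O\Big(\frac1{\log y}\Big).
\]
\end{prop}

We first recall a classical fact (compare \cite[Chapter V, \S1]{Zyg}). If $(c_a)_{a\ge0}$ is a convex sequence of finite support, then comparing coefficients gives
\begin{equation}\label{fejer}
c_0+2\sum_{a\ge1}c_a\cos a\theta
=\sum_{N\ge1}(c_{N-1}-2c_N+c_{N+1})\Big|\sum_{j=1}^Ne^{ij\theta}\Big|^2\ge0 .
\end{equation}
A non-negative convex sequence $(c_a)_{a\ge1}$ of finite support remains convex when we put $c_0=2c_1$. For such a sequence, therefore,
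\begin{equation}\label{fejer2}
\sum_{a\ge1}c_a\cos a\theta\ge-c_1 .
\end{equation}

Next comes the identity. Let $\Lambda$ be von Mangoldt's function and, for $\sigma\ge0$, let
\[
g_\sigma(b)=\prod_{p\mid b}(1-p^{-\sigma})\ge0 .
\]

\begin{lemma}\label{identity}
For any function $w$ on the positive integers and any $n\ge1$, we have
\[
w(1)=w(n)+\int_0^\infty\sum_{abd=n}g_\sigma(b)\,\frac{\Lambda(d)}{d^\sigma}\cdot\frac{w(a)-w(ad)}{a^\sigma}\,d\sigma .
\]
\end{lemma}

\begin{proof}
The function $J(\sigma)=\sum_{ab=n}w(a)a^{-\sigma}g_\sigma(b)$ equals $w(n)$ at $\sigma=0$ and tends to $w(1)$ as $\sigma\to\infty$. Since $\sum_b g_\sigma(b)b^{-s}=\zeta(s)/\zeta(s+\sigma)$ and $\log \ell=\sum_{d\mid \ell}\Lambda(d)$, we have
\[
\frac{\partial}{\partial\sigma}g_\sigma(\ell)=\sum_{bd=\ell}g_\sigma(b)\frac{\Lambda(d)}{d^\sigma}
\qquad\text{and}\qquad
\frac{\partial}{\partial\sigma}\frac{w(\ell)}{\ell^{\sigma}}=-\sum_{ad=\ell}\frac{w(ad)\Lambda(d)}{(ad)^\sigma}.
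\]
So the integrand is $J'(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cosine}]
Call the sum $D(\theta)$, and apply Lemma \ref{identity} with $w(a)=(1-a/y)_+^2$. All terms in the identity are then non-negative. We may thus multiply by $\cos(n\theta)/n$, sum over $n$ with $P^+(n)\le y$, and rearrange, to get
\begin{equation}\label{decomp}
w(1)D(\theta)=\sum_{n\ge1}\frac{w(n)\cos n\theta}{n}
+\int_0^\infty\sum_{P^+(bd)\le y}\frac{g_\sigma(b)}b\,\frac{\Lambda(d)}{d^{1+\sigma}}\sum_{a\ge1}c_a\cos(abd\theta)\,d\sigma,
\end{equation}
where
\[
c_a=\frac{w(a)-w(ad)}{a^{1+\sigma}}=\frac2y\int_1^d a^{-\sigma}\Big(1-\frac{av}y\Big)_+dv .
\]
No smoothness condition is needed on $n$ or on $a$ in \eqref{decomp}, because $w$ vanishes beyond $y$.

The first sum in \eqref{decomp} is the convolution of $-\log|2\sin(\theta/2)|$ with $1+2\sum_{n\ge1} w(n)\cos n\theta$. This kernel has mean $1$ and is non-negative by \eqref{fejer}, so the sum is at least $-\log2$.

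A product of non-negative, non-increasing, convex functions is convex. Hence $c_a$ is convex in $a$, and \eqref{fejer2} shows that the sum over $a$ is at least $-c_1\ge-2d/\max\{d,y\}$. Moreover,
\[
\sum_{P^+(b)\le y}\frac{g_\sigma(b)}b=\frac{\zeta_y(1)}{\zeta_y(1+\sigma)}\ll1+\sigma\log y,
\]
because $\zeta_y(1+\sigma)\ge\int_1^yt^{-1-\sigma}dt\ge(\log y)/(1+\sigma\log y)$. Integrating over $\sigma$, we find that
\[
w(1)D(\theta)\ge-\log2-O\bigg(\sum_{P^+(d)\le y,\ d>1}\frac{\Lambda(d)}{\max\{d,y\}}\Big(\frac1{\log d}+\frac{\log y}{\log^2d}\Big)\bigg).
\]
The last sum equals
\[
\sum_{p\le y}\sum_{j\ge1}\frac1{\max\{p^j,y\}}\Big(\frac1j+\frac{\log y}{j^2\log p}\Big)
\ll\sum_{p\le y}\frac{\log y}{y\log p}\ll\frac1{\log y}.
\]
Since $1/w(1)=1+O(1/y)$, the proposition follows.
\end{proof}

\section{Reduction of Theorem \ref{main} to two moment estimates}\label{reduction}

From now on $z=q^{3/5}$. For non-principal $\chi$, P\'olya's expansion \cite[(9.19)]{MV07} states that
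\[
\sum_{n\le\alpha q}\chi(n)=\frac{\CG(\chi)}{2\pi i}\sum_{1\le|n|\le z}\frac{\overline\chi(n)(1-e(-n\alpha))}n+O\Big(1+\frac{q\log q}z\Big),
\]
where the Gauss sum $\CG(\chi)$ has modulus $\sqrt q$. Pairing $n$ with $-n$, we obtain
\begin{equation}\label{polya}
e^\gamma m(\chi)=\max_{\alpha}\Big|\sum_{n\le z}\frac{\chi(n)K(n\alpha)}n\Big|+O(q^{-1/11}),
\end{equation}
where $K(t)=1-\cos2\pi t$ if $\chi$ is odd, and $K(t)=\sin2\pi t$ if $\chi$ is even. In both cases
\[
\sum_{P^+(n)\le y}\frac{|K(n\alpha)|}n\le e^\gamma\log y+\log2+O\Big(\frac1{\log y}\Big):
\]
this follows from Proposition \ref{cosine} in the first case, and from $|K|\le1$ in the second. So, if we set
\[
R_y(\chi)=\max_\alpha\bigg|\sum_{\substack{n\le z\\P^+(n)>y}}\frac{\chi(n)e(n\alpha)}n\bigg|,
\]
then for non-principal $\chi$ and $2\le y\le\log q$ we have
\begin{equation}\label{pointwise}
m(\chi)\le\log y+\eta+2e^{-\gamma}R_y(\chi)+O(1/\log y).
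\end{equation}

We need two more estimates. The first says that $R_y$ is rarely large, and the second supplies a weight under which $m(\chi)$ is large on average.

\begin{prop}\label{tail bound}
If $y$ is large, $y\le(\log q)/50$ and $k=\lfloor y/\log y\rfloor$, then
\[
\|R_y\|_{2k}\le e^{\gamma-1/2}+O(1/\log y).
\]
\end{prop}

\begin{prop}\label{weight}
Suppose that $\tau$ is large and that $M=\log\log q-\tau\ge4$. Put $s=1+\tau^{-1/2}$. There is a positive function $W$ on the odd characters modulo $q$ such that $\E^-W=1$,
\begin{equation}\label{gain}
\E^-[mW]\ge\tau+1/\tau
\end{equation}
and
\begin{equation}\label{cost}
\log\E^-[W^s]\le(s-1)\frac{e^{\tau+A-\eta}}\tau\big(1+O(\tau^{-1/2}+e^{-M})\big).
\end{equation}
\end{prop}

\noindent
These will be proved in Sections \ref{tail} and \ref{bias}, respectively.

\begin{proof}[Deduction of Theorem \ref{main}]
We may assume that $M=\log\log q-\tau$. Suppose first that $\tau\ge\tau_0$, a large constant. Take $y=e^{\tau-2-\eta}$, which is less than $(\log q)/50$, and $k=\lfloor y/\log y\rfloor$.

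If $\chi$ is non-principal and $m(\chi)>\tau$, then $R_y(\chi)\ge e^\gamma-O(1/\tau)$ by \eqref{pointwise}. Markov's inequality and Proposition \ref{tail bound} give
\[
\Phi_q(\tau)\le\frac1{q-1}+\big(e^{-1/2}+O(1/\tau)\big)^{2k}\le e^{-k(1+O(1/\tau))},
\]
which is the upper bound.

Now let $P\le2\Phi_q(\tau)$ be the proportion of odd characters with $m(\chi)>\tau$. By \eqref{pointwise} and Proposition \ref{tail bound}, we have $(\E^-[m^{2k}])^{1/2k}\ll\tau$. So \eqref{gain} and H\"older's inequality yield
\[
\frac1\tau\le\E^-[\mathbf 1_{m>\tau}\cdot m\cdot W]\ll P^\delta\cdot\tau\cdot(\E^-[W^s])^{1/s},
\]
where $\delta=1-\frac1s-\frac1{2k}=(s-1)(1+O(\tau^{-1/2}))$. Taking logarithms and inserting \eqref{cost} gives the lower bound.

Finally, let $1\le\tau<\tau_0$. The upper bound is then trivial if its implied constant is large enough, and the lower bound asks only that $\Phi_q(\tau)\gg1$. If $\log\log q\ge\tau_0+4$, this follows from $\Phi_q(\tau)\ge\Phi_q(\tau_0)$. Otherwise $q$ is bounded, and the principal character suffices.
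\end{proof}

\section{The non-smooth terms: proof of Proposition \ref{tail bound}}\label{tail}

For a finite set $\CP$ of primes, put
\[
U_\CP(\chi)=\max_\beta\Big|\sum_{p\in\CP}\frac{\chi(p)e(p\beta)}p\Big|.
\]
The next lemma combines Nikolskii's inequality with the usual bound for moments of sums over primes (compare \cite[Lemma 3.1]{GS}).

\begin{lemma}\label{primes}
If $\CP$ is a set of primes not exceeding $N$, and $k\ge1$ is an integer, then
\[
\|U_\CP\|_{2k}\le(kN\cdot k!)^{1/2k}\big(1+N^{1/2}q^{-1/2k}\big)\Big(\sum_{p\in\CP}\frac1{p^2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $T(\beta)=\sum_{p\in\CP}\chi(p)e(p\beta)/p$. The trigonometric polynomial $T^k$ has at most $kN$ terms, so $U_\CP^{2k}\le kN\int_0^1|T(\beta)|^{2k}d\beta$ by Cauchy--Schwarz and Parseval. For fixed $\beta$, expand $T(\beta)^k=\sum_{n\le N^k}a_n\chi(n)$. An integer is an ordered product of $k$ primes in at most $k!$ ways, and a residue class modulo $q$ contains at most $1+N^k/q$ of the integers $n$. Orthogonality and two more applications of Cauchy--Schwarz now give
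\[
\E|T(\beta)|^{2k}\le\Big(1+\frac{N^k}q\Big)\sum_n|a_n|^2\le\Big(1+\frac{N^k}q\Big)k!\Big(\sum_{p\in\CP}\frac1{p^2}\Big)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail bound}]
Our hypotheses imply that $k\le(\log q)/(40\log\log q)$, so that $q^{-1/2k}\le(\log q)^{-20}$. Also, $(k\cdot k!)^{1/2k}=(1+O(1/\log y))\sqrt{k/e}$ by Stirling's formula.

Write each $n$ in the definition of $R_y$ as $\ell p$, with $p=P^+(n)>y$. We shall divide the pairs $(\ell,p)$ into classes. Within a class, the terms with a given $\ell$ contribute at most $U_\CP(\chi)/\ell$ to $R_y(\chi)$, where the set $\CP$ depends only on $\ell$ and on the class. By Minkowski's inequality, it is enough to add up the numbers $\|U_\CP\|_{2k}/\ell$.

The main class consists of the pairs with $P^+(\ell)\le y$ and $p\le y^2$. Here Lemma \ref{primes} with $N=y^2$ gives
\[
\|U_\CP\|_{2k}\le\Big(1+O\Big(\frac1{\log y}\Big)\Big)\sqrt{\frac{k}{ey\log y}}\le\frac{e^{-1/2}+O(1/\log y)}{\log y}.
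\]
Since $\sum1/\ell\le\zeta_y(1)$, this class contributes at most $e^{\gamma-1/2}+O(1/\log y)$.

Put each remaining pair in the class $j\ge1$ for which $N/2<p\le N$, where $N=2^jy\le2z$. Then $P^+(\ell)\le N$. If $N\le y^2$, we must have $P^+(\ell)>y$, and so $\sum1/\ell\le\zeta_N(1)-\zeta_y(1)\ll j$. If $N>y^2$, then again $\sum1/\ell\le\zeta_N(1)\ll\log N\ll j$. As $\sum_{p\in\CP}p^{-2}\ll1/(N\log y)$, Lemma \ref{primes} gives
\[
\|U_\CP\|_{2k}\ll\frac{\sqrt y}{\log y}\Big(N^{\frac1{2k}-\frac12}+\Big(\frac zq\Big)^{\frac1{2k}}\Big)\ll\frac{2^{-j/3}}{\log y}+\frac1{(\log q)^7}.
\]
Multiplying by $j$ and summing over $j\ll\log q$, we see that these classes contribute $O(1/\log y)$ in all.
\end{proof}

\section{Biasing the odd characters: proof of Proposition \ref{weight}}\label{bias}

For integers $j\ge0$ and real $t\ge0$, the modified Bessel functions are
\[
I_j(t)=\sum_{n\ge0}\frac{(t/2)^{2n+j}}{n!\,(n+j)!}=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta}\cos j\theta\,d\theta .
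\]
Let $r=I_1/I_0=(\log I_0)'$. The integral shows that $\log I_0$ is convex, so $r$ is increasing. For $t>0$ we also have
\begin{equation}\label{bessel}
1-\frac1t\le r(t)\le t\qquad\text{and}\qquad 0\le1-\frac{I_j(t)}{I_0(t)}\le j^2(1-r(t)).
\end{equation}
Indeed, the last two inequalities follow from $0\le1-\cos j\theta\le j^2(1-\cos\theta)$, and $r(t)\le t$ is clear from the series. For the first one, put $b_n=(t/2)^n/n!$ and note that
\[
tI_0(t)=\sum_{n\ge0}2(n+1)b_nb_{n+1}\le\sum_{n\ge0}(n+1)(b_n^2+b_{n+1}^2)=\sum_{n\ge0}(2n+1)b_n^2=tI_1(t)+I_0(t).
\]
The constant $A$ enters through a single sum over primes.

\begin{lemma}\label{prime sum}
For $x\ge2$, we have
\[
S(x):=\sum_p\frac{r(x/p)}p=\sum_{p\le x}\frac1p-\frac A{\log x}+O\Big(\frac1{\log^2x}\Big).
\]
\end{lemma}

\begin{proof}
The function $\psi(t)=r(t)-\mathbf 1_{t\ge1}$ has bounded variation, and $|\psi(t)|\le\min\{t,1/t\}$. Hence the primes outside $[\sqrt x,x^2]$ contribute $O(x^{-1/2})$ to $\sum_p\psi(x/p)/p$, and partial summation gives
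\[
\sum_p\frac{\psi(x/p)}p=\int_{\sqrt x}^{x^2}\frac{\psi(x/u)}{u\log u}\,du+O\Big(\frac1{\log^2x}\Big)
=\frac1{\log x}\int_0^\infty\psi(t)\frac{dt}t+O\Big(\frac1{\log^2x}\Big).
\]
In the second step we used that $1/\log u=1/\log x+O(|\log(x/u)|/\log^2x)$. The last integral is $\int_0^2r(t)\,dt/t+\int_2^\infty(r(t)-1)\,dt/t-\log2$, which equals $-A$ by \eqref{A} and integration by parts.
\end{proof}

We now define the weight. Put $Y=(\log q)/10$, and let $x\le Y$ be a large parameter. Set
\[
t_p=\min\big\{x/p,\sqrt{Y/p}\,\big\}\quad(p\le Y),\qquad t_p=0\quad(p>Y),
\]
and
\[
V(\chi)=\exp\Big(\sum_pt_p\Re\chi(p)\Big),\qquad W=\frac V{\E^-V}.
\]
Thus $t_p=x/p$ for $x^2/Y\le p\le Y$. The other values have been reduced so as to keep $\sum_pt_p$ small, which is what the next lemma needs.

\begin{lemma}\label{diagonal}
For $1\le s\le21/20$ and $1\le n\le z$, we have
\[
\E^-[\chi(n)V^s]=\prod_pI_{\nu_p(n)}(st_p)+O\Big(\frac1{\log^2q}\Big).
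\]
\end{lemma}

\begin{proof}
We have $V^s=|\sum_{u\ge1}\lambda(u)\chi(u)|^2$, where $\lambda$ is the multiplicative function given by $\lambda(p^j)=(st_p/2)^j/j!$. By orthogonality,
\[
\E^-[\chi(n)V^s]=\sum_{u,v\ge1}\lambda(u)\lambda(v)\big(\mathbf 1_{q\mid nu-v}-\mathbf 1_{q\mid nu+v}\big).
\]
The solutions of $nu-v=0$ give the stated product. In every other term we have $nu+v\ge q$, so that $\max\{u,v\}\ge q^{2/5}/2=e^{4Y}/2$. By Rankin's trick, these terms contribute
\[
\ll e^{-4Y/\log Y}\sum_{u,v\ge1}\lambda(u)\lambda(v)u^{1/\log Y}
\le\exp\Big(-\frac{4Y}{\log Y}+\frac{s(e+1)}2\sum_pt_p\Big).
\]
Now $\sum_pt_p\le\sum_{p\le Y}\sqrt{Y/p}=(2+o(1))Y/\log Y$ and $s(e+1)<3.91$. So the error is $\ll\exp(-Y/(20\log Y))$, which is more than enough.
\end{proof}

\begin{lemma}\label{mean}
With $\Delta=\sum_pr(t_p)/p-\sum_{p\le x}1/p$, we have
\[
\E^-[mW]\ge(1+\Delta)\log x+\eta-O(1/\log x).
\]
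\end{lemma}

\begin{proof}
Let $f$ be the multiplicative function with $f(p^j)=I_j(t_p)/I_0(t_p)\in[0,1]$. Since $I_0\ge1$, Lemma \ref{diagonal} shows that $\E^-[\chi(n)W]=f(n)+O(1/\log^2q)$ for $n\le z$.

Put $H=\lfloor x^{1/4}\rfloor$. For odd $\chi$, we average the sum in \eqref{polya} over $\alpha\in[0,1]$ against the probability density $H^{-1}|\sum_{j=1}^He(j(\alpha-\frac12))|^2$. This replaces $\cos2\pi n\alpha$ by $(-1)^n(1-n/H)_+$. Averaging next over $\chi$ with the weight $W$, we get
\begin{equation}\label{two sums}
e^\gamma\,\E^-[mW]\ge\sum_{n\le z}\frac{f(n)}n+\sum_{n\le H}(-1)^{n-1}\Big(1-\frac nH\Big)\frac{f(n)}n-O\Big(\frac1{\log q}\Big).
\end{equation}

We have $1-f(p)\le\sqrt{p/x}$ for all $p$. This is trivial if $p>x$, and otherwise it follows from \eqref{bessel}, as $t_p\ge\sqrt{x/p}$. Using \eqref{bessel} again,
\[
0\le1-f(n)\le\sum_{p^j\| n}j^2\sqrt{p/x}\ll n/\sqrt x .
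\]
So the second sum in \eqref{two sums} is $\log2+O(1/H+H/\sqrt x)=\log 2+O(x^{-1/4})$.

Since $f(n)=0$ when $P^+(n)>Y$, we may extend the first sum to all $n$ with an error of at most $z^{-1/2}\zeta_Y(1/2)\le z^{-1/2}4^{\pi(Y)}\ll q^{-1/4}$. By \eqref{bessel}, its Euler factors satisfy
\[
\frac12\le\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{f(p^j)}{p^j}=1-\frac{1-f(p)}p+O\Big(\frac{1-f(p)}{p^2}\Big).
\]
Taking logarithms and summing over $p$, we deduce that
\[
\sum_{n\ge1}\frac{f(n)}n=\zeta_x(1)\,e^{\Delta+O(x^{-1/2})}\ge e^\gamma(1+\Delta)\log x-O\Big(\frac1{\log x}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
We begin by choosing $x$ so that \eqref{gain} holds. By \eqref{bessel},
\[
S(x)-\sum_p\frac{r(t_p)}p\le\sum_{p<x^2/Y}\frac1{\sqrt{pY}}+\sum_{p>Y}\frac x{p^2}\ll x^{-1/4}+\frac x{Y\log x},
\]
where the term $x^{-1/4}$ accounts for the primes up to $\sqrt x$. Lemmas \ref{prime sum} and \ref{mean} then give
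\[
\E^-[mW]\ge\log x-A+\eta-O(1/\log x+x/Y).
\]
Since $e^\tau/Y=10e^{-M}$, we obtain \eqref{gain}, with $x\le Y$, on taking
\[
\log x=\tau+A-\eta+C(1/\tau+e^{-M}).
\]
Here we first fix a large constant $C$, and then require that $\tau$ and $M$ exceed a constant $M_0$ which is large in terms of $C$.

If instead $4\le M\le M_0$, we take $x=Y$. Then $\Delta\ge-\sum_{p\le Y}(pY)^{-1/2}=-(2+o(1))/\log Y$ by \eqref{bessel}, and Lemma \ref{mean} gives
\[
\E^-[mW]\ge\tau+M-(\log10+2-\eta)-o(1).
\]
As $\log10+2-\eta=3.91\ldots<4$, we again have \eqref{gain} for large $\tau$. In both cases
\begin{equation}\label{x}
\log x=\tau+O(1)\qquad\text{and}\qquad x=e^{\tau+A-\eta}\big(1+O(1/\tau+e^{-M})\big).
\end{equation}

It remains to verify \eqref{cost}. The function $h(t)=\log I_0(st)-s\log I_0(t)$ vanishes at $0$, and $h'(t)=s(r(st)-r(t))\ge0$. So Lemma \ref{diagonal} with $n=1$ gives $\log\E^-[W^s]=\sum_ph(t_p)+O(1)$, where
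\[
\sum_ph(t_p)\le\sum_ph(x/p)=s\int_0^x\big(S(su)-S(u)\big)\,du .
\]
The integrand is bounded for $u\le2$, and by Lemma \ref{prime sum} it is $\log s/\log u+O(1/\log^2u)$ for $u\ge2$. Recalling that $s=1+\tau^{-1/2}$, we conclude that
\[
\log\E^-[W^s]\le\frac{xs\log s}{\log x}+O\Big(\frac x{\log^2x}\Big)=(s-1)\frac x\tau\big(1+O(\tau^{-1/2})\big).
\]
By \eqref{x}, this is \eqref{cost}. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
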